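\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\p}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Nets in the hyperbolic space and Lipschitz functions]{Nets in the hyperbolic space\\ and Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lipschitz-free space, hyperbolic space, net, partition of unity, Schauder basis}
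\subjclass[2020]{46B03, 51M10 (primary), and 46B20, 46E15 (secondary)}

\begin{abstract}
Bargetz, Luggin, and Russo proved that, for $d=2,3,4$, the Lipschitz-free space $\F(\H^d)$ is isomorphic to the $\ell_1$-sum of the free space over a net and the free spaces over the tiles of a right-angled tiling. We give a short proof that is valid for every dimension and every net. It uses one partition of unity, applied at two radii, and Pe{\l}czy\'nski's decomposition method. As a complement, we recover Gartland's theorem $\F(\H^d)\simeq\F(\R^d)$ by means of an explicit integral operator.
\end{abstract}
\maketitle

\section{Introduction}
The Lipschitz-free space $\F(M)$ linearises the Lipschitz maps defined on a pointed metric space $M$. It is a Banach space spanned by an isometric copy $\delta(M)$ of $M$, and every Banach-valued Lipschitz map on $M$ that vanishes at the base point extends to a bounded linear operator on it. Its dual is the space $\Lip_0(M)$ of real Lipschitz functions vanishing at the base point. Standard references are \cite{GK,Weaver}.

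The structure of $\F(\H^d)$, where $\H^d$ is the hyperbolic $d$-space, was the subject of questions by M.~Doucha and P.~Kaufmann \cite{DK}. C.~Bargetz, F.~Luggin, and T.~Russo \cite[Theorem~5.7]{BLR} proved that
\begin{equation}\label{eq:intro}
\F(\H^d)\simeq\Big(\F(\net)\oplus\bigoplus_{m\in\N}\F(P_m)\Big)_{\ell_1},
\end{equation}
together with the dual statement, when $d=2,3,4$, $(P_m)_{m\in\N}$ is a tiling of $\H^d$ by isometric regular right-angled polytopes, and $\net$ is the set of their centres. They cut a Lipschitz function into functions on the tiles by successive reflections across the walls. The pieces satisfy boundary conditions, which are then removed with the Lee--Naor extension theorem \cite{LN}, results of Kaufmann \cite{Kaufmann}, and Pe{\l}czy\'nski's method. The restriction on $d$ comes from the tiling.

C.~Gartland \cite{Gartland} subsequently showed that $\F(\H^d)\simeq\F(\R^d)$ for all $d$. His Lemma~6.2 is the closest result to \eqref{eq:intro}: the free space over a space of finite Nagata dimension is complemented in the $\ell_1$-sum of the free spaces over a uniformly discrete subset and over balls around its points. In that framework extension operators are supplied by a theorem of Lang and Schlichenmaier \cite{LS}. Gartland then identifies the discrete summand by stochastic embeddings into trees.
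\smallskip

The purpose of this note is to prove \eqref{eq:intro} directly, for every $d$ and every net $\net$. The idea is to replace the tiles by the balls $B(p,r)$, $p\in\net$, and to consider the summation operator
\[
\Big(\bigoplus_{p\in\net}\F(B(p,r))\Big)_{\ell_1}\longrightarrow\F(\H^d)/\F(\net).
\]
A single formula, \eqref{eq:T} below, gives a left inverse of this operator when $r$ is small and a right inverse when $r$ is large. The right inverse also shows that $\F(\net)$ is complemented in $\F(\H^d)$. Up to isomorphism the domain does not depend on $r$, so Pe{\l}czy\'nski's method finishes the proof. No boundary conditions arise, and we need neither reflection groups, nor Nagata dimension, nor the theorems of \cite{Kaufmann,LS,LN}. As in \cite{BLR}, the final isomorphism comes from the decomposition method. The explicit tile-by-tile decomposition, which is an intermediate step there, is bypassed.

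This scheme is borrowed from work on annuli around a single point. N.J.~Kalton \cite[Section~4]{Kalton} localised elements of $\F(M)$ to annuli by a partition of unity, Kaufmann \cite[Theorem~3.1]{Kaufmann} combined this with Pe{\l}czy\'nski's method, and Albiac, Ansorena, C\'uth, and Doucha \cite[Section~3]{AACD} formulated the argument in terms of one-sided inverses of a summation operator. Our observation is that it applies to balls around a net once one works modulo $\F(\net)$. Splitting off a subset in this way goes back at least to \cite[Lemma~2.2]{Kaufmann}, and a partition of unity is used for that purpose in \cite[Section~5.1]{BLR}.

Sections~\ref{sec:prelim} and~\ref{sec:geometry} list the standard facts that we use, and Section~\ref{sec:main} contains the proof of \eqref{eq:intro}. Section~\ref{sec:halfspace} is a complement that plays no role in that proof. There we write down an isomorphism of $\Lip_0(\H^d)$ onto a complemented subspace of $\Lip_0(\R^d)$ and deduce Gartland's theorem without stochastic embeddings.

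\section{Preliminary material}\label{sec:prelim}
Let $M$ be a metric space with base point $0_M$. The isometry $\delta\colon M\to\F(M)$ satisfies $\delta(0_M)=0$ and its range has dense linear span. The \emph{universal property} says that for each Lipschitz map $u$ from $M$ to a Banach space $X$ with $u(0_M)=0$ there is an operator $\F(M)\to X$ of norm $\Lip(u)$ sending $\delta(x)$ to $u(x)$. Up to isometry $\F(M)$ does not depend on the base point, and bi-Lipschitz equivalent spaces have isomorphic free spaces. If $0_M\in A\subset M$, then $\F(A)$ is the closed span of $\delta(A)$ in $\F(M)$. All this can be found in \cite[Chapter~3]{Weaver}.

We write $\ell_1(Y)$ for the $\ell_1$-sum of countably many copies of $Y$, and recall the decomposition method with its proof.

\begin{lemma}[Pe{\l}czy\'nski \cite{Pel}]\label{lem:Pel}
Let $Y$ and $Z$ be Banach spaces, each isomorphic to a complemented subspace of the other. If $Y\simeq\ell_1(Y)$, then $Y\simeq Z$.
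\end{lemma}

\begin{proof}
Write $Y\simeq Z\oplus A$ and $Z\simeq Y\oplus B$. Then $Y\simeq\ell_1(Z)\oplus\ell_1(A)\simeq Z\oplus Y$. Since $Y\simeq Y\oplus Y$, also $Z\simeq Y\oplus Y\oplus B\simeq Y\oplus Z$.
\end{proof}

\section{Hyperbolic geometry}\label{sec:geometry}
Fix $d\geq2$. We denote the metric of $\H^d$ by $\rho$ and its closed balls by $B(x,r)$. A \emph{convex body} is a compact convex set with nonempty interior. We use three textbook facts, for which see \cite[Chapters~I.2 and~I.6, and Proposition~II.2.4]{BH}.
\begin{enumerate}[label=(H\arabic*),ref=H\arabic*]
\item\label{H1} The space $\H^d$ is unbounded, its isometries act transitively, and its balls are convex bodies.
\item\label{H2} The nearest point map from $\H^d$ onto a ball is a $1$-Lipschitz retraction.
\item\label{H3} In the Beltrami--Klein model, $\H^d$ is the open unit ball of $\R^d$ with a Riemannian metric whose geodesic segments are the Euclidean segments.
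\end{enumerate}
The following consequence is well known.

\begin{lemma}\label{lem:bodies}
Every convex body $C\subset\H^d$ is bi-Lipschitz equivalent to the closed Euclidean unit ball $D\subset\R^d$.
\end{lemma}

\begin{proof}
By \eqref{H3}, $C$ is a Euclidean convex body. The two length elements are comparable on $C$ by compactness, hence so are the two distances by convexity. We may therefore use the Euclidean metric and translate $C$ so that $0$ is an interior point. The Minkowski functional $\mu$ of $C$ is sublinear and comparable to the norm, so $\mu$ and $1/\mu$ are Lipschitz on the unit sphere. For a Lipschitz function $\theta$ on the sphere put $h_\theta(x)=\theta(x/|x|)\,x$ and $h_\theta(0)=0$. This map is Lipschitz, since for $x,y\neq0$
\[
|h_\theta(x)-h_\theta(y)|\leq\|\theta\|_\infty|x-y|+\Lip(\theta)\,|y|\,\Big|\frac{x}{|x|}-\frac{y}{|y|}\Big|\leq\big(\|\theta\|_\infty+2\Lip(\theta)\big)|x-y|.
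\]
Now $h_\mu$ maps $C$ onto $D$, and its inverse is $h_{1/\mu}$.
\end{proof}

\section{Localisation operators and proof of the main result}\label{sec:main}
Let $\net$ be a \emph{net} in $\H^d$. This means that there are $a,b>0$ with
\[
\rho(p,q)\geq4a\quad(p,q\in\net,\ p\neq q)\qquad\text{and}\qquad\dist(x,\net)\leq b-2a\quad(x\in\H^d).
\]
We take the base point of $\H^d$ in $\net$. By \eqref{H1} there is $K\in\N$ such that every ball of radius $b$ is covered by $K$ balls of radius $a$, and so contains at most $K$ points of $\net$. As $\H^d$ is separable and unbounded, $\net$ is countably infinite.

\subsection{A partition of unity}
We use weights of a kind that is customary in Lipschitz extension problems, cf.\ \cite{JLS}.

\begin{lemma}\label{lem:partition}
There are $L>0$ and $L$-Lipschitz functions $\p_p\colon\H^d\to[0,1]$, $p\in\net$, with $\sum_p\p_p=1$, such that $\p_p=1$ on $B(p,a)$ and $\p_p=0$ outside $B(p,b)$.
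\end{lemma}

\begin{proof}
The function
\[
w_p(x)\coloneqq\max\{2a+\dist(x,\net)-\rho(x,p),\,0\}
\]
is $2$-Lipschitz and vanishes outside $B(p,b)$. It also vanishes on $B(q,a)$ for $q\in\net\setminus\{p\}$, because there $\dist(x,\net)\leq a$ and $\rho(x,p)\geq3a$. At each point at most $K$ of the $w_p$ are nonzero, so $W\coloneqq\sum_pw_p$ is $4K$-Lipschitz. Taking $p$ nearest to $x$ shows that $W(x)\geq2a$. The functions $\p_p\coloneqq w_p/W$ are as required, since
\[
|\p_p(x)-\p_p(y)|\leq\frac{|w_p(x)-w_p(y)|+\p_p(y)\,|W(x)-W(y)|}{W(x)}\leq\frac{1+2K}{a}\,\rho(x,y).\qedhere
\]
\end{proof}

\subsection{Localisation to balls}
Let $Z\coloneqq\F(\H^d)/\F(\net)$ and let $Q\colon\F(\H^d)\to Z$ be the quotient map. For $r\in\{a,b\}$ set
\[
Y_r\coloneqq\Big(\bigoplus_{p\in\net}\F(B(p,r))\Big)_{\ell_1},
\]
where each ball has its centre as base point. For $x\in B(p,r)$ we write $\delta_p(x)\in Y_r$ for the canonical image of $x$ in the $p$-th summand. The universal property, applied to each summand, gives a norm-one operator
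\[
S_r\colon Y_r\to\F(\H^d),\qquad S_r\delta_p(x)=\delta(x)-\delta(p).
\]
Note that $QS_r\delta_p(x)=Q\delta(x)$.

\begin{proposition}\label{prop:main}
There are bounded operators $T_r\colon Z\to Y_r$, $r\in\{a,b\}$, such that
\[
T_aQS_a=\id_{Y_a}\qquad\text{and}\qquad QS_bT_b=\id_Z.
\]
\end{proposition}

\begin{proof}
Let $\pi_{p,r}\colon\H^d\to B(p,r)$ be the retraction from \eqref{H2} and define $u_r\colon\H^d\to Y_r$ by
\begin{equation}\label{eq:T}
u_r(x)\coloneqq\sum_{p\in\net}\p_p(x)\,\delta_p(\pi_{p,r}(x)).
\end{equation}
The map $\delta_p\circ\pi_{p,r}$ is $1$-Lipschitz and bounded in norm by $r$, so each term is $(1+rL)$-Lipschitz. At most $2K$ terms contribute to $u_r(x)-u_r(y)$, whence $\Lip(u_r)\leq2K(1+rL)$.

If $x\in B(p,a)$, then $\p_p(x)=1$ and so $u_r(x)=\delta_p(x)$. In particular $u_r$ vanishes on $\net$. Its linearisation therefore vanishes on $\F(\net)$ and induces a bounded operator $T_r\colon Z\to Y_r$ with $T_rQ\delta(x)=u_r(x)$.

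For $x\in B(p,a)$ we obtain
\[
T_aQS_a\delta_p(x)=T_aQ\delta(x)=u_a(x)=\delta_p(x).
\]
For $x\in\H^d$ we have $\pi_{p,b}(x)=x$ whenever $\p_p(x)\neq0$, and hence
\[
QS_bT_bQ\delta(x)=QS_bu_b(x)=\sum_{p\in\net}\p_p(x)\,Q\delta(x)=Q\delta(x).
\]
Both identities follow, as the vectors $\delta_p(x)$ and $Q\delta(x)$ span dense subspaces of $Y_a$ and $Z$, respectively.
\end{proof}

\subsection{The main result and a consequence}

\begin{theorem}\label{thm:main}
Let $d\geq2$, let $\net$ be a net in $\H^d$, and let $(P_m)_{m\in\N}$ be mutually isometric convex bodies in $\H^d$. Then
\[
\F(\H^d)\simeq\Big(\F(\net)\oplus\bigoplus_{m\in\N}\F(P_m)\Big)_{\ell_1}
\]
and, by a weak$^*$-to-weak$^*$ continuous isomorphism,
\[
\Lip_0(\H^d)\simeq\Big(\Lip_0(\net)\oplus\bigoplus_{m\in\N}\Lip_0(P_m)\Big)_{\ell_\infty}.
\]
\end{theorem}

\begin{proof}
Each of $Y_a$, $Y_b$, and $Y\coloneqq(\bigoplus_m\F(P_m))_{\ell_1}$ is a countably infinite $\ell_1$-sum of free spaces over mutually isometric convex bodies. By Lemma~\ref{lem:bodies} all three are isomorphic to $\ell_1(\F(D))$, and in particular $Y\simeq\ell_1(Y)$. By Proposition~\ref{prop:main}, $Y_a$ is isomorphic to a complemented subspace of $Z$, and $Z$ to a complemented subspace of $Y_b$. Thus $Z\simeq Y$ by Lemma~\ref{lem:Pel}. Finally, $S_bT_b$ is a right inverse of $Q$, so
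\[
\F(\H^d)\simeq\ker Q\oplus Z\simeq\F(\net)\oplus Y.
\]
The adjoint of this isomorphism gives the second assertion.
\end{proof}

Theorem~\ref{thm:main} contains \cite[Theorem~5.7]{BLR}. Indeed, the tiles considered there are mutually isometric convex bodies. They cover $\H^d$, have disjoint interiors, and share their diameter and in-radius, so their centres form a net.

For the comparison with $\R^d$ we now invoke, for the first time, the following result of Kaufmann \cite[Theorem~3.1 and Corollary~3.3]{Kaufmann}:
\begin{equation}\label{eq:Kaufmann}
\F(D)\simeq\F(\R^d)\simeq\ell_1(\F(\R^d)).
\end{equation}

\begin{corollary}\label{cor:net}
For every $d\geq2$ and every net $\net$ in $\H^d$ we have $\F(\H^d)\simeq\F(\net)\oplus\F(\R^d)$.
\end{corollary}

\begin{proof}
By \eqref{eq:Kaufmann}, the space $Y\simeq\ell_1(\F(D))$ in the previous proof is isomorphic to $\F(\R^d)$.
\end{proof}

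\section{Lipschitz functions on the half-space}\label{sec:halfspace}
In this complementary section we remove the summand $\F(\net)$ from Corollary~\ref{cor:net}. We use the model $\H^d=\R^{d-1}\times(0,\infty)$, with length element $(|dx|^2+dt^2)^{1/2}/t$ and base point $(0,1)$. Measuring horizontal and vertical segments, we see that a $c$-Lipschitz function $f$ on $\H^d$ satisfies
\begin{equation}\label{eq:HV}
|f(x,t)-f(y,t)|\leq c\,\frac{|x-y|}{t}\qquad\text{and}\qquad|f(x,t)-f(x,s)|\leq c\,\Big|\log\frac ts\Big|.
\end{equation}
Conversely, if \eqref{eq:HV} holds, then $f$ is locally Lipschitz and $\limsup_{w\to z}|f(w)-f(z)|/\rho(w,z)\leq2c$ at every $z\in\H^d$. Integration along geodesics then gives $\Lip(f)\leq2c$.

Let $V$ be the space of all $g\in\Lip_0(\R^d)$ such that $g(x,t)=0$ for $t\leq0$. It is the range of the bounded projection $\Pi$ on $\Lip_0(\R^d)$ given by $\Pi g(x,t)=g(x,\max\{t,0\})-g(x,0)$.

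\begin{proposition}\label{prop:U}
The formula
\[
Uf(x,t)\coloneqq\frac2t\int_0^ts\,\big(f(x,t)-f(x,s)\big)\,ds\qquad(t>0),
\]
with $Uf(x,t)\coloneqq0$ for $t\leq0$, defines an isomorphism $U$ from $\Lip_0(\H^d)$ onto $V$.
\end{proposition}

\begin{proof}
For fixed $x$ the functions below are locally Lipschitz in $t>0$, and derivatives are meant for almost every $t$.

Let $\Lip(f)\leq1$ and $g=Uf$. By \eqref{eq:HV}, $|g(x,t)|\leq\frac2t\int_0^ts\log(t/s)\,ds=t/2$ and
\[
|g(x,t)-g(y,t)|\leq\frac2t\int_0^ts\Big(\frac1t+\frac1s\Big)|x-y|\,ds=3|x-y|.
\]
Differentiating $tg=t^2f-2\int_0^tsf(x,s)\,ds$ we get
\begin{equation}\label{eq:ODE}
\partial_t(tg)=t^2\,\partial_tf.
\end{equation}
Hence $|\partial_tg|=|t\,\partial_tf-g/t|\leq3/2$. These three estimates show that $g\in V$ and $\Lip(g)\leq4$.

If $Uf=0$, then $f$ does not depend on $t$ by \eqref{eq:ODE}. Letting $t\to\infty$ in \eqref{eq:HV}, we see that it does not depend on $x$ either, so $f=0$.

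To prove surjectivity, let $g\in V$ with $\Lip(g)\leq1$, so that $|g(x,t)|\leq t$ for $t>0$, and put
\begin{equation}\label{eq:inverse}
f(x,t)\coloneqq\frac{g(x,t)}{t}-g(0,1)+2\int_1^t\frac{g(x,s)}{s^2}\,ds-2\int_1^\infty\frac{g(x,s)-g(0,s)}{s^2}\,ds.
\end{equation}
The last integrand is bounded in modulus by $|x|/s^2$, and $f(0,1)=0$. We have $\partial_tf=(\partial_tg)/t+g/t^2$, so \eqref{eq:ODE} holds and $|\partial_tf|\leq2/t$. Moreover,
\[
|f(x,t)-f(y,t)|=\bigg|\frac{g(x,t)-g(y,t)}{t}-2\int_t^\infty\frac{g(x,s)-g(y,s)}{s^2}\,ds\bigg|\leq3\,\frac{|x-y|}{t}.
\]
Thus $f$ satisfies \eqref{eq:HV} with $c=3$ and belongs to $\Lip_0(\H^d)$. By \eqref{eq:ODE}, the functions $t\,Uf$ and $tg$ have the same derivative in $t$. Both tend to $0$ as $t\to0$, so $Uf=g$.
\end{proof}

\begin{corollary}[Gartland {\cite[Corollary~6.4]{Gartland}}]
For every $d\geq2$ we have $\F(\H^d)\simeq\F(\R^d)$. In particular, $\F(\H^d)$ has a Schauder basis.
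\end{corollary}

\begin{proof}
The operator $U^{-1}\Pi$ is a left inverse of $U\colon\Lip_0(\H^d)\to\Lip_0(\R^d)$. By dominated convergence in the definition of $U$ and in \eqref{eq:inverse}, both operators preserve pointwise convergence of bounded sequences, that is, they are weak$^*$ sequentially continuous. Since the preduals are separable, the Banach--Dieudonn\'e theorem shows that both are adjoints. Hence $\F(\H^d)$ is isomorphic to a complemented subspace of $\F(\R^d)$. The converse holds by Corollary~\ref{cor:net}, so \eqref{eq:Kaufmann} and Lemma~\ref{lem:Pel} yield the isomorphism. Lastly, $\F(\R^d)$ has a Schauder basis by a theorem of H\'ajek and Perneck\'a \cite{HP}.
\end{proof}

\end{document}
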